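\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\aver}[1]{\langle {#1} \rangle}

\title{A short proof of instability for inverse radiative transport near the diffusion limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Zhao and Zhong on the instability of
recovering the absorption coefficient of the stationary radiative transport
equation from the angularly averaged albedo operator. A harmonic polynomial
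generates an exact polynomial solution of the equation without absorption.
Comparison with this solution controls the high frequencies of the measurement,
uniformly in the Knudsen number. The low frequencies are matched by the
Borsuk--Ulam theorem, or by the pigeonhole principle. The proof needs no boundary
layer, corrector problem or resolvent estimate, and it gives a better exponent
than the original one.
\end{abstract}

\section{Introduction}

This paper concerns the recovery of absorption in a strongly scattering medium
from boundary data that carry no angular information. Let $D\subset\bbR^d$,
$d\ge2$, be a smooth bounded convex domain with outer normal $n_x$, let $\mu$ be
the uniform probability measure on $\Omega=\bbS^{d-1}$, and put
$\Gamma_\pm=\{(x,v)\in\partial D\times\Omega:\pm\, v\cdot n_x>0\}$. In the
diffusive scaling, the stationary radiative transport equation (RTE) reads
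\begin{equation}\label{eq:RTE}
\begin{aligned}
v\cdot\nabla u+\eps\sigma_a(x)u+\frac{\sigma_s}{\eps}\bigl(u-\aver{u}\bigr)&=0
 &&\text{in } D\times\Omega,\\
u&=f(x) &&\text{on }\Gamma_-.
\end{aligned}
\end{equation}
Here $\aver{u}=\int_\Omega u\,d\mu(v)$, $\eps$ is the Knudsen number, the
scattering coefficient $\sigma_s$ is known, and the absorption coefficient
$\sigma_a\ge0$ is unknown. The measurement is the angularly averaged albedo
operator
\begin{equation}\label{eq:ALBEDO}
\Lambda_{\sigma_a}f(x)=\frac1\eps\int_\Omega v\cdot n_x\,u(x,v)\,d\mu(v),
\qquad x\in\partial D.
\end{equation}

With angularly resolved data, the reconstruction is H\"older stable for fixed
$\eps$ (see the survey \cite{Bal09}), but the estimates deteriorate as
$\eps\to0$ \cite{CLW,LLU}. In that limit \eqref{eq:RTE} becomes a diffusion
equation and \eqref{eq:ALBEDO} becomes a Dirichlet-to-Neumann map, for which
Mandache \cite{Mandache} proved exponential instability. His method has been
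extended to many other problems in \cite{DR,KRS}.

Zhao and Zhong \cite{ZZ} proved an instability estimate for \eqref{eq:ALBEDO} in
the ball which passes from H\"older type to exponential type as $\eps$ decreases.
They bound the matrix of $\Lambda_{\sigma_a}-\Lambda_0$ in spherical harmonics by
means of a Fourier analysis of the Peierls integral equation and diffusion
expansions with correctors, and then compare metric entropies as in
\cite{Mandache}.

Two recent works go further. Dematt\`e, Felisi, R\"uland and Vel\'azquez
\cite{DFRV} treat general strictly convex domains, for smoother coefficients and
with different exponents. They combine the framework of \cite{KRS} with a first
order diffusion expansion, whose remainder is controlled by specially built
supersolutions. Bal \cite{Bal26} treats general collision operators and angularly
resolved data without passing to a diffusion limit, and obtains an
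$\eps$-dependent term that is exponentially small in $1/\eps$. His compression
estimates come from iterating energy inequalities on nested domains or, for
constant isotropic scattering, from a symbol analysis of the integral equation
for $\aver{u}$. They are followed by a counting argument.

Our aim is a short and self-contained proof of the theorem of \cite{ZZ}. We do not
recover the generality of \cite{DFRV,Bal26} or the exponentially small term of
\cite{Bal26}. The argument has three steps.
\begin{enumerate}
\item A reciprocity identity bounds $\Lambda_{\sigma_a}-\Lambda_0$ by the size, on
$\supp\sigma_a$, of solutions \emph{without} absorption.
\item If $H$ is a harmonic polynomial, the finite sum
$\sum_k(-\eps\sigma_s^{-1}v\cdot\nabla)^kH$ is an \emph{exact} solution without
absorption. The maximum principle then shows that the high frequencies of the
measurement are small.
\item Only finitely many matrix entries remain, and the Borsuk--Ulam theorem gives
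two well separated coefficients for which they coincide.
\end{enumerate}
Each ingredient is classical, and our contribution is their combination. The
identity is the transport analogue of Alessandrini's \cite{Alessandrini}.
Solutions built from harmonic functions go back at least to Birkhoff and
Abu-Shumays \cite{BA}. The maximum principle is a standard tool for diffusion
limits and is central in \cite{DFRV}. The splitting into low and high spherical
harmonics and the families of disjoint bumps come from \cite{Mandache}, and the
splitting is also the plan of \cite{ZZ}. The antipodal argument is the usual one
for lower bounds on nonlinear widths \cite{DHM}.

Section~\ref{sec:MAIN} states the theorem. Sections~\ref{sec:PRELIM},
\ref{sec:ESTIMATE} and~\ref{sec:INSTAB} carry out the three steps in order, and
Section~\ref{sec:CONCL} concludes.

\section{Main results}\label{sec:MAIN}

We work in the setting of \cite{ZZ}: $D=B(0,1)$, $K=B(0,r_0)$ with $0<r_0<1$,
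$\sigma_s$ is a positive constant, and $0<\eps\le1$. A coefficient
$\sigma\in L^\infty(D)$ is \emph{admissible} if $\sigma\ge0$ and
$\supp\sigma\subset K$. For noninteger $q$, $C^q$ is the usual H\"older space.

For a real or complex function $g$ on $\partial D$, let $g_m$ be its projection
onto the spherical harmonics of degree $m$. We use the norm
\[
\|g\|_{H^s}^2=\sum_{m\ge0}(1+m)^{2s}\|g_m\|_{L^2(\partial D)}^2 ,
\]
and $H^{-s}$ is the dual space. An equivalent norm would only change the constant
$\beta$ below. For $s>\frac{d+4}2$ and $t>0$, let $\omega(t)>0$ be the solution of
\begin{equation}\label{eq:OMEGA}
t=\log(\omega^{-1})+\frac\eps\omega+\Bigl(\frac\eps\omega\Bigr)^{-1/\tau},
\qquad \tau=\frac{d+4}2-s<0 .
\end{equation}
It exists and is unique, because the right side decreases strictly from $+\infty$
to $-\infty$ as $\omega$ runs through $(0,\infty)$.

\begin{theorem}\label{thm:MAIN}
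Let $d\ge2$, $q>0$, $s>\frac{d+4}2$, $R>0$ and
$0<\gamma\le\gamma_*:=\frac{d}{(2d-2)q}$. There is $\beta>0$, depending only on
these numbers and on $r_0$ and $\sigma_s$, with the following property. Let
$\eps\in(0,1]$, $\theta\in(0,\frac R2)$ and $t=\theta^{-\gamma}$, and let
$\sigma_{a,0}$ be admissible with $\|\sigma_{a,0}\|_\infty\le\frac R2$. Then there
are admissible $\sigma_{a,1},\sigma_{a,2}$ with
$\sigma_{a,i}-\sigma_{a,0}\in C_c^\infty(K)$ such that
\begin{equation}\label{eq:MAIN}
\begin{aligned}
&\|\Lambda_{\sigma_{a,1}}-\Lambda_{\sigma_{a,2}}\|_{H^s(\partial D)\to H^{-s}(\partial D)}
 \le e^{-t}+\frac{\eps}{1+t}\le 2\,\omega(t),\\
&\|\sigma_{a,1}-\sigma_{a,2}\|_\infty=\theta,\\
&\|\sigma_{a,i}-\sigma_{a,0}\|_{C^q}\le\beta,\qquad
 \|\sigma_{a,i}-\sigma_{a,0}\|_\infty\le\theta,\qquad i=1,2.
\end{aligned}
\end{equation}
\end{theorem}

The first line of \eqref{eq:MAIN} is at most $2\max(e^{-t},\eps/t)$, which gives
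the two regimes at once.

\begin{corollary}
For the coefficients of Theorem~\ref{thm:MAIN},
\[
\|\Lambda_{\sigma_{a,1}}-\Lambda_{\sigma_{a,2}}\|_{H^s(\partial D)\to H^{-s}(\partial D)}\le
\begin{cases}
2\exp(-\theta^{-\gamma}) &\text{if }\eps\le\theta^{-\gamma}\exp(-\theta^{-\gamma}),\\
2\,\eps\,\theta^{\gamma} &\text{otherwise.}
\end{cases}
\]
\end{corollary}

\begin{remark}
Theorem~2.1 of \cite{ZZ} is the case $\gamma=\frac{d}{(2d+1)q}$, with $8\sqrt2$ in
place of $2$. We have made two of its conventions explicit. First,
$\sigma_{a,0}\ge0$, as required by the admissible class and by the proof in
\cite{ZZ}. Second, the $C^q$ regularity is that of the perturbations
$\sigma_{a,i}-\sigma_{a,0}$. Our $\sigma_{a,i}$ belong to $C^q(K)$ whenever
$\sigma_{a,0}$ does, and otherwise no coefficient in $C^q(K)$ can satisfy the last
line of \eqref{eq:MAIN}.
\end{remark}

From now on, $C$ denotes positive constants that depend only on the same
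quantities as $\beta$.

\section{Preliminaries}\label{sec:PRELIM}

Put $\lambda=\eps/\sigma_s$. For admissible $\sigma$ we consider \eqref{eq:RTE}
with incoming data that may depend on $v$:
\begin{equation}\label{eq:GEN}
v\cdot\nabla u+\eps\sigma u+\lambda^{-1}\bigl(u-\aver{u}\bigr)=0
\quad\text{in }D\times\Omega,\qquad u=\phi\quad\text{on }\Gamma_- .
\end{equation}
All our data are bounded, and solutions are taken in the class of $u$ with
$u,\,v\cdot\nabla u\in L^\infty(D\times\Omega)$. Such functions are Lipschitz along
almost every chord of $D$. Hence they have bounded traces on $\Gamma_\pm$, and the
product rule and the divergence theorem hold for $v\cdot\nabla$. The next two
lemmas are standard, and we include the proofs for completeness.

\begin{lemma}[Maximum principle]\label{lem:MAX}
For $\phi\in L^\infty(\Gamma_-)$, problem \eqref{eq:GEN} has a unique solution,
and $\|u\|_\infty\le\|\phi\|_\infty$.
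\end{lemma}

\begin{proof}
Given $(x,v)$, let $\ell\in(0,2]$ be defined by $x-\ell v\in\partial D$. Put
$\Sigma=\eps\sigma+\lambda^{-1}$ and
$E(r)=\exp\bigl(-\int_0^r\Sigma(x-r'v)\,dr'\bigr)$. Integration along chords shows
that \eqref{eq:GEN} is equivalent to
\[
u(x,v)=E(\ell)\,\phi(x-\ell v,v)+\int_0^\ell\lambda^{-1}E(r)\,\aver{u}(x-rv)\,dr .
\]
Since $\lambda^{-1}E\le-E'$, we have $\int_0^\ell\lambda^{-1}E\,dr\le1-E(\ell)$,
and $E(\ell)\ge e^{-2\|\Sigma\|_\infty}$. The right side is therefore a strict
contraction of $L^\infty(D\times\Omega)$ which maps the closed ball of radius
$\|\phi\|_\infty$ into itself.
\end{proof}

For $f\in L^\infty(\partial D)$, let $u_\sigma^f$ be the solution with
$\phi(x,v)=f(x)$. The subscript $0$ in $u_0^f$ and $\Lambda_0$ always refers to
zero absorption. Define the bilinear form
\[
Q_\sigma(f,g)=\int_{\partial D}g\,(\Lambda_\sigma-\Lambda_0)f\,dS ,
\qquad f,g\in L^\infty(\partial D).
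\]
It is real when $f$ and $g$ are real.

\begin{lemma}[Reciprocity]\label{lem:ID}
For admissible $\sigma,\sigma'$,
\begin{equation}\label{eq:ID}
Q_{\sigma}(f,g)-Q_{\sigma'}(f,g)
=-\int_{D\times\Omega}(\sigma-\sigma')(x)\,u_{\sigma}^f(x,v)\,u_{\sigma'}^g(x,-v)\,dx\,d\mu(v).
\end{equation}
Consequently $Q_\sigma(f,g)$ is continuous in $\sigma$ for the $L^\infty$ norm, it
is symmetric in $f$ and $g$, and
\begin{equation}\label{eq:QBOUND}
|Q_\sigma(f,g)|\le\|\sigma\|_{L^1}\,\|f\|_\infty\,\|u_0^g\|_{L^\infty(K\times\Omega)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $z=u_\sigma^f-u_{\sigma'}^f$ and $w(x,v)=u_{\sigma'}^g(x,-v)$. Then $z=0$ on
$\Gamma_-$, $w=g$ on $\Gamma_+$, and the equations give
\[
v\cdot\nabla(zw)=-\eps(\sigma-\sigma')\,u_\sigma^f\,w
 +\lambda^{-1}\bigl(\aver{z}w-z\aver{w}\bigr).
\]
Integrate over $D\times\Omega$. The last term has zero mean in $v$, and the left
side gives $\eps\int_{\partial D}g\,(\Lambda_\sigma-\Lambda_{\sigma'})f\,dS$. This
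is \eqref{eq:ID}. By Lemma~\ref{lem:MAX} it implies continuity and, with
$\sigma'=0$, the bound \eqref{eq:QBOUND}. Symmetry follows by applying
\eqref{eq:ID} to the pairs $(\sigma,0)$ and $(0,\sigma)$ and substituting
$v\mapsto-v$.
\end{proof}

\section{The basic estimate}\label{sec:ESTIMATE}

The following lemma is all that we need of the diffusion approximation.

\begin{lemma}\label{lem:POLY}
Let $Y$ be a spherical harmonic of degree $m\ge1$, and let $H(x)=|x|^mY(x/|x|)$.
Then
\[
\|u_0^Y-H\|_{L^\infty(D\times\Omega)}\le12\,d\,\lambda m\,\|Y\|_\infty .
\]
\end{lemma}

\begin{proof}
Normalize $\|Y\|_\infty=1$, so that $|H|\le1$ on $\overline D$, and put
$\kappa=3d\lambda m$. We must show that $|u_0^Y-H|\le4\kappa$. For
$\kappa>\frac12$ this follows from Lemma~\ref{lem:MAX}, so assume
$\kappa\le\frac12$. Define
\[
U(x,v)=\sum_{k=0}^m(-\lambda\,v\cdot\nabla)^kH(x).
\]
As $H$ is a polynomial of degree $m$, we have $U+\lambda\,v\cdot\nabla U=H$. As $H$
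is harmonic, $\int_\Omega H(x+rv)\,d\mu(v)=H(x)$ for all $r$. Differentiating at
$r=0$ gives $\aver{(v\cdot\nabla)^kH}=0$ for $k\ge1$, so $\aver{U}=H$. Thus $U$
solves the equation in \eqref{eq:GEN} with $\sigma=0$.

Let $P$ be a homogeneous harmonic polynomial of degree at most $m$. For
$x\in\overline D$, the mean value property and the divergence theorem on
$B(x,1/m)$ give
\[
|v\cdot\nabla P(x)|\le dm\sup_{B(x,1/m)}|P|
\le dm\Bigl(1+\frac1m\Bigr)^m\sup_D|P|\le3dm\sup_D|P| .
\]
For fixed $v$, the function $v\cdot\nabla P$ is again such a polynomial. Iterating,
we obtain
\[
|U-H|\le\sum_{k\ge1}\kappa^k\le2\kappa\qquad\text{on }\overline D\times\Omega .
\]
Finally, $u_0^Y-U$ solves \eqref{eq:GEN} with $\sigma=0$ and $\phi=H-U$. By
Lemma~\ref{lem:MAX} it is bounded by $2\kappa$, and so $|u_0^Y-H|\le4\kappa$.
\end{proof}

We recall two facts about spherical harmonics \cite[Ch.~IV, \S2]{SW}. Those of
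degree $m$ form a space of dimension
$p_m=\binom{m+d-2}{d-2}+\binom{m+d-3}{d-2}\le2(1+m)^{d-2}$ (with $p_0=1$), and
each of them satisfies $\|Y\|_\infty\le(p_m/|\partial D|)^{1/2}\|Y\|_{L^2}$. Since
$\frac{d-2}2-s<-3$, it follows that
\begin{equation}\label{eq:SUP}
\|g_m\|_\infty\le C(1+m)^{-3}\|g\|_{H^s},\qquad\text{and hence}\qquad
\|g\|_\infty\le C\|g\|_{H^s}.
\end{equation}
For an integer $N\ge1$ put $\Pi_Ng=\sum_{m<N}g_m$.

\begin{lemma}\label{lem:TAIL}
If $\sigma$ is admissible and $\|\sigma\|_\infty\le R$, then
\[
|Q_\sigma(f,g-\Pi_Ng)|\le C\Bigl(r_0^N+\frac\eps N\Bigr)\|f\|_{H^s}\|g\|_{H^s}.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:POLY} gives $|u_0^{g_m}|\le(r_0^m+C\eps m)\|g_m\|_\infty$ on
$K\times\Omega$. By \eqref{eq:SUP} the series $\sum g_m$ converges uniformly, so
\eqref{eq:QBOUND} and Lemma~\ref{lem:MAX} allow us to sum term by term:
\[
|Q_\sigma(f,g-\Pi_Ng)|
\le C\|f\|_{H^s}\|g\|_{H^s}\sum_{m\ge N}\frac{r_0^m+\eps m}{(1+m)^3}.
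\]
The last sum is at most $2r_0^N+\eps/N$.
\end{proof}

\section{The instability estimate}\label{sec:INSTAB}

We use the Borsuk--Ulam theorem \cite{Borsuk} in the following form: \emph{if $F$
is a continuous map from the boundary of $[-1,1]^M$ to $\bbR^L$ and $L<M$, then
$F(a)=F(-a)$ for some $a$.} It is equivalent to the statement for the sphere by
radial projection.

\begin{proof}[Proof of Theorem~\ref{thm:MAIN}]
Let $N\ge1$ be an integer, to be chosen at the end. Let $e_1,\dots,e_n$ be a real
$H^s$-orthonormal basis of the range of $\Pi_N$. Then
$n=\sum_{m<N}p_m\le2N^{d-1}$.

\medskip\noindent\textbf{The coefficients.}
Let $k$ be the least integer with $M:=k^d>n^2$, so that $k\le CN^{(2d-2)/d}$. Fix
$\psi\in C_c^\infty((0,1)^d)$ with $\psi\ge0$ and $\max\psi=1$. Cut the cube
$(0,r_0/\sqrt d)^d\subset K$ into $M$ equal cubes, and let $\psi_1,\dots,\psi_M$ be
the copies of $\psi$ rescaled to them. For $a\in[-1,1]^M$ set
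\[
\sigma(a)=\sigma_{a,0}+\theta\sum_{j=1}^M\frac{1+a_j}2\,\psi_j .
\]
This coefficient is admissible, and
$0\le\sigma(a)-\sigma_{a,0}\le\theta$, so $\|\sigma(a)\|_\infty\le R$. The supports
of the $\psi_j$ are disjoint, so the derivatives of order $i$ of
$\sigma(a)-\sigma_{a,0}$ are bounded by $C_i\theta k^i$. Interpolating between
consecutive orders if $q$ is not an integer, we get
\begin{equation}\label{eq:CQ}
\|\sigma(a)-\sigma_{a,0}\|_{C^q}\le C\theta k^q\le C\theta N^{1/\gamma_*}.
\end{equation}

\medskip\noindent\textbf{Low frequencies.}
By Lemma~\ref{lem:ID}, the map
$F(a)=\bigl(Q_{\sigma(a)}(e_i,e_j)\bigr)_{i,j\le n}\in\bbR^{n^2}$ is continuous.
Hence there is $a$ with $\max_j|a_j|=1$ and $F(a)=F(-a)$. Put
$\sigma_{a,1}=\sigma(a)$ and $\sigma_{a,2}=\sigma(-a)$. Then
\[
\|\sigma_{a,1}-\sigma_{a,2}\|_\infty=\theta\,\Bigl\|\sum_ja_j\psi_j\Bigr\|_\infty=\theta ,
\]
and the symmetric form $Q=Q_{\sigma_{a,1}}-Q_{\sigma_{a,2}}$ satisfies
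$Q(\Pi_Nf,\Pi_Ng)=0$ for all $f,g$.

\medskip\noindent\textbf{High frequencies.}
By symmetry,
\begin{equation}\label{eq:SPLIT}
Q(f,g)=Q(\Pi_Nf,\Pi_Ng)+Q(f,g-\Pi_Ng)+Q(\Pi_Ng,f-\Pi_Nf).
\end{equation}
The first term vanishes, and Lemma~\ref{lem:TAIL} bounds the other two. Since $Q$
is the bilinear form of $\Lambda_{\sigma_{a,1}}-\Lambda_{\sigma_{a,2}}$, there is a
constant $C_1\ge1$, independent of $N$, such that
\begin{equation}\label{eq:FINAL}
\|\Lambda_{\sigma_{a,1}}-\Lambda_{\sigma_{a,2}}\|_{H^s\to H^{-s}}
\le C_1\Bigl(r_0^N+\frac\eps N\Bigr).
\end{equation}

\medskip\noindent\textbf{Choice of $N$.}
Fix $A\ge C_1$ with $r_0^A\le(eC_1)^{-1}$, and take $N=\lceil A(1+t)\rceil$. Then
\eqref{eq:FINAL} is at most $e^{-t}+\eps/(1+t)$, and \eqref{eq:CQ} is at most
\[
C\theta(1+\theta^{-\gamma})^{1/\gamma_*}
=C\bigl(\theta^{\gamma_*}+\theta^{\gamma_*-\gamma}\bigr)^{1/\gamma_*}
\le C\bigl(R^{\gamma_*}+R^{\gamma_*-\gamma}\bigr)^{1/\gamma_*}=:\beta .
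\]
It remains to compare with $\omega=\omega(t)$. Equation \eqref{eq:OMEGA} gives
$t\ge\log(\omega^{-1})$, that is, $e^{-t}\le\omega$. If $\omega\le1$, it also gives
$t\ge\eps/\omega$, while if $\omega>1$, then $\eps<\omega$. In both cases
$\eps/(1+t)\le\omega$, which completes the proof of \eqref{eq:MAIN}.
\end{proof}

\begin{remark}
For the exponent of \cite{ZZ}, the pigeonhole principle can replace the
Borsuk--Ulam theorem. By \eqref{eq:ID} and \eqref{eq:SUP}, the entries of $F$ lie
in a fixed interval. Cut it into at most $Cnr_0^{-N}$ pieces of length at most
$r_0^N/n$. This divides the range of $F$ into at most
$(Cnr_0^{-N})^{n^2}\le\exp(C'N^{2d-1})$ boxes. Let $k$ now be the least integer
with $2^{k^d}>\exp(C'N^{2d-1})$, so that $k\le CN^{(2d-1)/d}$. Two distinct points
$a,a'\in\{-1,1\}^M$ are then mapped into the same box. The coefficients
$\sigma(a)$ and $\sigma(a')$ are at distance $\theta$, and for this pair the first
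term of \eqref{eq:SPLIT} is at most $r_0^N\|f\|_{H^s}\|g\|_{H^s}$. The rest of the
proof is unchanged, with $\gamma_*$ replaced by $\frac d{(2d-1)q}$, which still
exceeds $\frac d{(2d+1)q}$.
\end{remark}

\section{Conclusion}\label{sec:CONCL}

The transition found in \cite{ZZ} comes from a single bound: without absorption, a
boundary harmonic of degree $m$ and size one produces a solution of size at most
$r_0^m+C\eps m$ on $K$. The first term is the decay of its harmonic extension and
gives the exponential regime. The second is the boundary mismatch of the exact
polynomial solution and gives the H\"older regime. The absorption enters only
through the maximum principle and the reciprocity identity, so no diffusion
approximation is needed for the equation that contains it.

\end{document}
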